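\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Eq}{\mathsf{Eq}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\sVect}{\mathsf{sVec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
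\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\bc}{\bar{c}}

\begin{document}
\title[Braidings on fusion categories with arbitrary symmetric center]
{Braidings on fusion categories\\ with arbitrary symmetric center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all braidings on a fusion category that admits at least one, with no assumption on its symmetric center. They correspond to certain pairs of fusion subcategories together with a splitting of an extension of finite abelian groups. For a non-degenerate braided finite tensor category, semisimple or not, we list all braidings and give a closed formula for their number.
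\end{abstract}

\maketitle

\section{Introduction}

All categories in this paper are linear over an algebraically closed field $k$ of characteristic zero.

Suppose that one braiding $c$ on a fusion category $\C$ is known. Others can be produced by multiplying $c$ by a bicharacter of the universal grading group $U(\C)$, or by reversing $c$ on one factor of a Deligne product. The category $\Rep(G)$ has further braidings, which come from abelian normal subgroups of $G$ \cite{Da}. Nikshych \cite{N} expressed the problem of finding all braidings in terms of subcategories of the center $\Z(\C)$. He solved it when $c$ is non-degenerate, using $\Z(\C)\cong\C\bt\C^\rev$, and when $\C$ is dual to $\Vect_G$. For degenerate $c$ the center does not factor in this way, and the later results known to us treat particular families, such as those of type $SO(4)$ \cite{CE} and $\mathfrak{sl}_N$ \cite{CGY}.

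Our main result, Theorem~\ref{main}, removes the non-degeneracy hypothesis from the classification in \cite[Theorem 4.1]{N}. To a second braiding $b$ we attach the subcategory $\cP\subset\C$ of objects on which $b$ agrees with $c$, and the subcategory $\Q\subset \C$ of objects on which it agrees with the reverse of $c$. We de-equivariantize by the maximal Tannakian subcategory $\Rep(H)$ of $\cP\cap\Q$. Then, for every simple $X$, the algebra $X\ot X^*$ turns out to be the tensor product of an algebra in $\cP$ and an algebra in $\Q$. Conversely, a pair of subcategories of this kind determines a grading by an abelian group $\Gamma$ and an extension of finite $H$-modules
\[
0\to\widehat\Gamma\to W\to\Gamma\to0 .
\]
The braidings with invariants $(\cP,\Q)$ correspond to the splittings of this extension that satisfy an explicit transversality condition. The extension does not always split (Example~\ref{obstruction}).

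In the non-degenerate case we replace the parameterization of \cite{N} by a list, and we drop semisimplicity. By Theorem~\ref{count}, a non-degenerate braided finite tensor category has exactly
\[
2^n\cdot|U(\C)\ot_{\mathbb Z}U(\C)|
\]
braidings, where $n$ is the number of non-pointed factors in any decomposition of the tensor category $\C$ into indecomposable Deligne factors. In particular, every finite-dimensional factorizable Hopf algebra has only finitely many $R$-matrices. We do not address the existence of a first braiding, nor categories that are both degenerate and non-semisimple.

Section~\ref{prelim} collects the tools. In Section~\ref{pairs} we study the pair $(\cP,\Q)$ of a braiding. Section~\ref{general} contains the classification, followed by two corollaries and some examples. Section~\ref{nondeg} deals with non-degenerate finite tensor categories and does not depend on Sections~\ref{pairs} and~\ref{general}.

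\section{Preliminaries}\label{prelim}

\subsection{Subcategories and gradings}

We follow the conventions of \cite{EGNO}, suppress associativity constraints, and write $1$ for identity morphisms. Tensor subcategories are full and closed under direct sums, subquotients, tensor products and duals. The set of isomorphism classes of simple objects of $\C$ is $\cO(\C)$, and the character group of a finite abelian group $\Gamma$ is $\widehat\Gamma$. Morphisms that correspond under a duality adjunction are called \emph{mates}.

Let $\C$ be a finite tensor category with a braiding $c$. We write $\cP\vee\Q$ for the tensor subcategory generated by $\cP$ and $\Q$, and $\cP'$ for the centralizer of $\cP$ with respect to $c$. Thus $\C'$ is the symmetric center, and $\C$ is \emph{non-degenerate} if $\C'=\Vect$. By \cite[Section 3]{DGNO} and \cite[Section 4]{Sh},
\begin{align}
\FPdim(\cP\vee\Q)\FPdim(\cP\cap\Q)&=\FPdim(\cP)\FPdim(\Q),\label{join}\\
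\FPdim(\cP)\FPdim(\cP')&=\FPdim(\C)\qquad\text{if }\C'=\Vect.\label{cent}
\end{align}
A surjective tensor functor between categories of the same Frobenius--Perron dimension is an equivalence \cite[Section 6.3]{EGNO}.

The next lemma is a variant of the usual construction of the universal grading.

\begin{lemma}\label{grading}
Let $\C$ be generated by non-zero objects $X_i$, and let $\cP$ be a tensor subcategory containing every $X_i\ot X_i^*$. Then $\C$ is faithfully graded by a finite abelian group $\C/\cP$, with trivial component $\cP$. Every grading of $\C$ that is trivial on $\cP$ factors through this one.
\end{lemma}

\begin{proof}
Call $Y\ne0$ homogeneous if $Y\ot Y^*\in\cP$. Since $\C$ is braided, such objects are closed under tensor products and duals. For homogeneous $Y,Z$ put $Y\sim Z$ if $Y\ot Z^*\in\cP$. This is an equivalence relation, because $Y\ot V^*$ embeds in $Y\ot Z^*\ot Z\ot V^*$, and its classes form an abelian group. A non-zero subquotient of $Y$ is homogeneous and equivalent to $Y$. So there are finitely many classes, and inequivalent objects have no common composition factor. Every object of $\C$ is a subquotient of a direct sum of homogeneous objects, and hence is itself such a sum. The assertions follow.
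\end{proof}

Suppose that $\C$ is generated by its simple objects. Taking for $\cP$ the subcategory generated by the $X\ot X^*$, $X\in\cO(\C)$, we obtain the universal grading group $U(\C)$. As in \cite[Section 4.3]{N}, a \emph{gauging} of a braiding is its product with a bicharacter of $U(\C)$.

\begin{lemma}\label{gauging}
Let $\C$ be generated by its simple objects. If two braidings satisfy $b_{X,Y}=\lambda(X,Y)a_{X,Y}$ with $\lambda(X,Y)\in k^\times$ for all simple $X,Y$, then $b$ is a gauging of $a$.
\end{lemma}

\begin{proof}
Fix a simple $Y$. By naturality and the hexagon axiom, the subcategories $\{X\mid b_{X,Y}=\lambda a_{X,Y}\}$, $\lambda\in k^\times$, form a grading of $\C$. The same holds in the other variable, so $\lambda$ is a bicharacter of $U(\C)$. The braidings $b$ and $\lambda a$ agree on generators and are therefore equal.
\end{proof}

\subsection{Braidings and the center}

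We write half-braidings on $X$ as $\sigma_Y:X\ot Y\to Y\ot X$. The reverse of a braiding $b$ is $\bar b_{X,Y}=b_{Y,X}^{-1}$. Put $X^b=(X,b_{X,-})\in\Z(\C)$, and let $\cP^b\subset\Z(\C)$ be the corresponding copy of $\cP\subset\C$. The map $b\mapsto\C^b$ is a bijection from braidings to tensor subcategories of $\Z(\C)$ on which the forgetful functor is an equivalence; see the proof of \cite[Theorem 3.2]{N}. For braidings $a$ and $b$,
\begin{equation}\label{double}
\text{the double braiding on } Y^b\ot X^{\bar a}\text{ is } a_{Y,X}^{-1}b_{Y,X}.
\end{equation}
Their \emph{equalizer} is the tensor subcategory
\[
\Eq(a,b)=\{V\in\C\mid a_{V,Y}=b_{V,Y}\text{ and }a_{Y,V}=b_{Y,V}\text{ for all }Y\in\C\}.
\]
Equivalently, $V\in\Eq(a,b)$ if $V^a=V^b$ and $V^{\bar a}=V^{\bar b}$. Note that $\Eq(a,b)=\Eq(\bar a,\bar b)$ and $\Eq(c,\bc)=\C'$.

From now until the end of Section~\ref{general}, $\C$ is a fusion category with a fixed braiding $c$.

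\subsection{De-equivariantization}

We use the results of \cite[Section 4.2]{DGNO}. Let $\Rep(H)\subset\C'$ be a Tannakian subcategory. The de-equivariantization $\C_H$ is a braided fusion category with a braided action of $H$, and $(\C_H)^H\cong\C$. The canonical functor $\Phi:\C\to\C_H$ is braided, faithful and surjective. The map $\cP\mapsto\cP_H$ is a lattice isomorphism from fusion subcategories containing $\Rep(H)$ to $H$-stable fusion subcategories of $\C_H$. Its inverse is the preimage under $\Phi$, and it respects centralizers.

\begin{lemma}\label{descent}
Braidings $b$ on $\C$ with $\Rep(H)\subset\Eq(b,c)$ correspond bijectively to $H$-invariant braidings $b_H$ on $\C_H$. For two such braidings, $\Eq(a_H,b_H)=\Eq(a,b)_H$.
\end{lemma}

\begin{proof}
The category $\C_H$ consists of modules over the algebra of functions on $H$. Its tensor product and $H$-action involve only the braiding with this algebra, so they are the same for $b$ and $c$. Hence $b$ descends to $\C_H$. Conversely, an invariant braiding on $\C_H$ induces a braiding on $(\C_H)^H$. Its equalizer with $c$ contains $\Rep(H)$, since $\Phi$ sends these objects to multiples of $\be$. As $\Phi$ is faithful and surjective, $b$ and $b_H$ determine each other, and $V\in\Eq(a,b)$ if and only if $\Phi(V)\in\Eq(a_H,b_H)$.
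\end{proof}

By Deligne's theorem \cite{De}, a symmetric fusion category has the form $\Rep(G,z)$. Its de-equivariantization by its maximal Tannakian subcategory is $\Vect$ or $\sVect$. To handle $\sVect$ we use the scalar
\[
\tau(Y)=\mathrm{ev}_Y\circ c_{Y,Y^*}\circ\mathrm{coev}_Y .
\]
It is non-zero for simple $Y$ and is preserved by braided tensor functors. If $\delta$ is the odd line of a subcategory $\sVect\subset\C'$, then
\begin{equation}\label{fermion}
\tau(\delta\ot Y)=-\tau(Y).
\end{equation}
In particular, for simple $Y$ we have $\delta\ot Y\not\cong Y$, so $\delta$ is not a summand of $Y\ot Y^*$.

\subsection{Actions on a simple object}

Let $X\in\cO(\C)$. By a \emph{left action} of an object $V$ on $X$ we mean any morphism $\lambda:V\ot X\to X$, and by a \emph{right action} any morphism $\rho:X\ot V\to X$. Their mates are morphisms from $V$ to the algebras $X\ot X^*$ and ${}^*X\ot X$, respectively. A left and a right action \emph{commute} if $\rho(\lambda\ot1)=\lambda(1\ot\rho)$.

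For a fusion subcategory $\cP$ let
\[
L_\cP=L_\cP(X)\subset X\ot X^*,\qquad R_\cP=R_\cP(X)\subset{}^*X\ot X
\]
be the largest subobjects lying in $\cP$. They are subalgebras, they are isomorphic as objects, and all actions of objects of $\cP$ factor through them. Let $L_\cP^!\subset{}^*X\ot X$ be the largest subobject whose right action commutes with the left action of $L_\cP$. Define $R_\cP^!\subset X\ot X^*$ symmetrically.

\begin{lemma}\label{commutant}
$\FPdim(L_\cP^!)=\FPdim(R_\cP^!)=\FPdim(X)^2/\FPdim(L_\cP)$.
\end{lemma}

\begin{proof}
The connected algebra $L_\cP$ is the internal End of $X$ in the semisimple $\cP$-module category $\C$. Hence it is separable, by \cite[Theorem 7.10.1]{EGNO} and \cite[Proposition 2.7]{DMNO}. So the left $L_\cP$-modules in $\C$ form a semisimple indecomposable right $\C$-module category $\M$. Put $\mathsf R=\sum_{V\in\cO(\C)}\FPdim(V)V$. By uniqueness of the Frobenius--Perron eigenvector,
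\[
X\ot\mathsf R=\frac{\FPdim(X)}{\FPdim(L_\cP)}\,L_\cP\ot\mathsf R
\]
in the real Grothendieck group of $\M$. Apply $\dim\Hom_\M(-,X)$, using $\Hom_\M(X\ot V,X)=\Hom_\C(V,L_\cP^!)$ and $\Hom_\M(L_\cP\ot V,X)=\Hom_\C(V,X)$. This gives the formula for $L_\cP^!$. The other one is its mirror image.
\end{proof}

Now let $\cP$ and $\Q$ centralize each other. We say that $X$ \emph{splits over} $(\cP,\Q)$ if the multiplication map
\[
\mu:L_\cP(X)\ot L_\Q(X)\to X\ot X^*
\]
is an isomorphism of algebras. This condition is symmetric in $\cP$ and $\Q$.

\begin{lemma}\label{actions}
\begin{enumerate}
\item[(i)] The map $\mu$ is an algebra homomorphism if and only if $R_\Q\subset L_\cP^!$.
\item[(ii)] If $X$ splits over $(\cP,\Q)$, then $L_\cP^!=R_\Q$ and $R_\cP^!=L_\Q$, and likewise with $\cP$ and $\Q$ exchanged. Moreover, any right actions of $p\in\cP$ and $q\in\Q$ satisfy
\begin{equation}\label{rightright}
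\rho_q(\rho_p\ot1)=\rho_p(\rho_q\ot1)(1\ot c_{p,q}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Every right action of $q\in\Q$ has the form $\lambda_qc_{X,q}$ for a left action $\lambda_q$. It commutes with a left action $\lambda_p$ of $p\in\cP$ if and only if
\[
\lambda_p(1\ot\lambda_q)=\lambda_q(1\ot\lambda_p)(c_{p,q}\ot1).
\]
This holds for all $\lambda_p,\lambda_q$ exactly when the subalgebras $L_\cP$ and $L_\Q$ commute, which proves (i). The equalities of subobjects in (ii) follow from (i) and Lemma~\ref{commutant}. Finally, write $\rho_p=\lambda_pc_{X,p}$. Then
\[
\rho_q(\rho_p\ot1)=\lambda_p(1\ot\rho_q)(c_{X,p}\ot1)=\rho_p(\rho_q\ot1)(1\ot c_{q,p}^{-1}),
\]
and $c_{q,p}^{-1}=c_{p,q}$.
\end{proof}

\section{The splitting pair of a braiding}\label{pairs}

\begin{definition}\label{splitting}
A pair $(\cP,\Q)$ of fusion subcategories of $\C$ is a \emph{splitting pair} if
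\begin{enumerate}
\item[(S1)] $\cP$ and $\Q$ centralize each other, and $\cP\cap\C'=\Q\cap\C'=\cP\cap\Q$;
\item[(S2)] every simple object of $\C_H$ splits over $(\cP_H,\Q_H)$, where $\Rep(H)$ is the maximal Tannakian subcategory of $\cP\cap\Q$.
\end{enumerate}
The pair is \emph{reduced} if $H=1$, that is, if $\cP\cap\Q$ is $\Vect$ or $\sVect$.
\end{definition}

If $(\cP,\Q)$ is a splitting pair in $\C$, then $(\cP_H,\Q_H)$ is a reduced splitting pair in $\C_H$. We will show that every braiding gives a splitting pair. The following observation supplies objects of the equalizers.

\begin{lemma}\label{support}
Let $a,b$ be braidings and let $X,Y\in\C$. The mate $Y^*\ot Y\to X\ot X^*$ of $\theta=a_{Y,X}^{-1}b_{Y,X}$ has its image in $\Eq(b,\bar a)$.
\end{lemma}

\begin{proof}
By \eqref{double}, $\theta$ is an automorphism of $Y^b\ot X^{\bar a}$ in $\Z(\C)$. For the same reason $\theta^{-1}$, and hence $\theta$, is an automorphism of $Y^a\ot X^{\bar b}$. So the mate is both a morphism $(Y^*\ot Y)^b\to(X\ot X^*)^{\bar a}$ and a morphism $(Y^*\ot Y)^a\to(X\ot X^*)^{\bar b}$. Its image $V$ therefore satisfies $V^b=V^{\bar a}$ and $V^a=V^{\bar b}$.
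\end{proof}

Fix a braiding $b$ and put $\cP=\Eq(b,c)$, $\Q=\Eq(b,\bc)$. For $p\in\cP$ and $q\in\Q$ we have $c_{p,q}=b_{p,q}=\bc_{p,q}$. An object lying in two of $\cP$, $\Q$ and $\C'=\Eq(c,\bc)$ lies in the third. So (S1) holds.

\begin{proposition}\label{factor}
Let $X\in\cO(\C)$. If $\be$ is the only simple summand of $X\ot X^*$ that lies in $\cP\cap\Q$, then $X$ splits over $(\cP,\Q)$.
\end{proposition}

\begin{proof}
We first show that $V=L_\cP^!$ lies in $\Q$. Let $\rho$ be its right action on $X$. Let $(a,a')$ be either $(\bc,b)$ or $(c,\bar b)$, and put $\theta=a_{Y,X}^{-1}a'_{Y,X}$ for $Y\in\C$. By Lemma~\ref{support}, $\theta$ is the composite of a morphism $Y\to Y\ot L_\cP$ with the left action of $L_\cP$ on $X$. Hence $\theta(1\ot\rho)=(1\ot\rho)(\theta\ot1)$, and
\begin{align*}
(\rho\ot1)(1\ot a'_{Y,V})(a'_{Y,X}\ot1)&=a'_{Y,X}(1\ot\rho)=a_{Y,X}(1\ot\rho)(\theta\ot1)\\
&=(\rho\ot1)(1\ot a_{Y,V})(a'_{Y,X}\ot1).
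\end{align*}
The mate of $\rho$ is a monomorphism, so $a'_{Y,V}=a_{Y,V}$. The two choices of $(a,a')$ give $b_{Y,V}=\bc_{Y,V}$ and $b_{V,Y}=\bc_{V,Y}$. Thus $L_\cP^!\subset R_\Q$, and Lemma~\ref{commutant} yields
\begin{equation}\label{ineq}
\FPdim(X)^2\le\FPdim(L_\cP)\FPdim(L_\Q).
\end{equation}

Next we show that $\mu$ is a monomorphism. Let $m$ be the multiplication of $A=X\ot X^*$. Let $\pi:A\to L_\cP$ and $\varepsilon:A\to\be$ be the projections along the remaining isotypic components. The map $\pi$ is $L_\cP$-linear, and by hypothesis it coincides with $\varepsilon$ on $L_\Q$. Up to an isomorphism $X\cong X^{**}$, the pairing $\varepsilon m$ on $A$ is a composite of two evaluations, so it is non-degenerate. Each isotypic component pairs only with its dual, so the restriction to $L_\Q$ is non-degenerate too. If $\gamma:\be\to L_\Q\ot L_\Q$ is the inverse copairing, then $(\pi m\ot1)(1\ot\gamma)$ is a left inverse of $\mu$.

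Consequently \eqref{ineq} is an equality, $\mu$ is an isomorphism, and $L_\cP^!=R_\Q$. Now apply Lemma~\ref{actions}(i).
\end{proof}

\begin{theorem}\label{structure}
For every braiding $b$ on $\C$, the pair $(\Eq(b,c),\Eq(b,\bc))$ is a splitting pair.
\end{theorem}

\begin{proof}
We have checked (S1). For (S2), Lemma~\ref{descent} allows us to assume that $\cP\cap\Q$ is $\Vect$ or $\sVect$. By \eqref{fermion}, Proposition~\ref{factor} then applies to every simple object.
\end{proof}

\section{Braidings on braided fusion categories}\label{general}

\subsection{The extension attached to a splitting pair}\label{ext}

In this subsection $(\cP,\Q)$ is a reduced splitting pair, not assumed to come from a braiding. Put $\C_0=\cP\vee\Q$. By (S2) and Lemma~\ref{grading} there is a faithful grading
\[
\C=\bigoplus_{g\in\Gamma}\C_g,\qquad\Gamma=\C/\C_0 .
\]
Consider the subcategories
\[
\T_0=\cP^c\vee\Q^{\bc},\qquad\bar\T_0=\cP^{\bc}\vee\Q^c
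\]
of $\Z(\C)$. By (S1) they centralize each other. By (S1) and \eqref{join}, the forgetful functor maps each of them equivalently onto $\C_0$. So each $V\in\C_0$ has a half-braiding $d_{V,-}$ coming from $\T_0$ and a half-braiding $\bar d_{V,-}$ coming from $\bar\T_0$. Both are natural and multiplicative in $V$.

Let $\T\supset\T_0$ be the centralizer of $\bar\T_0$ in $\Z(\C)$. It consists of the $(X,\sigma)$ such that
\[
\sigma_p=c_{X,p}\ \text{ for }p\in\cP,\qquad\sigma_q=\bc_{X,q}\ \text{ for }q\in\Q .
\]

\begin{proposition}\label{lift}
Every $X\in\cO(\C)$ underlies an object $\tilde X\in\T$ with $\tilde X\ot\tilde X^*\in\T_0$.
\end{proposition}

\begin{proof}
We adapt the construction of the braided autoequivalence attached to an invertible module category \cite{ENO,DN}. Let $A=X\ot X^*\in\C_0$. The functor $Y\mapsto X\ot Y$ is an equivalence from $\C$ to the category of left $A$-modules. Make $Y\ot X$ a left $A$-module by means of $d_{A,Y}$. Then there are a functor $\phi:\C\to\C$ and natural $A$-linear isomorphisms
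\[
u_Y:X\ot\phi(Y)\to Y\ot X .
\]
The functor $\phi$ preserves degrees and Frobenius--Perron dimensions. It has a tensor structure $J$ determined by
\begin{equation}\label{tensor}
u_{Y\ot Z}(1\ot J_{Y,Z})=(1\ot u_Z)(u_Y\ot1).
\end{equation}
For $V\in\C_0$ the map $\bar d_{V,X}^{-1}$ is $A$-linear, because $\bar d_{V,A}d_{A,V}=1$. So we may take $\phi$ to be the identity tensor functor on $\C_0$, with $u_V=\bar d_{V,X}^{-1}$.

It suffices to find an isomorphism of tensor functors $\eta:\id_\C\to\phi$ that is the identity on $\C_0$. Indeed, $\sigma_Y=u_Y(1\ot\eta_Y)$ then defines an object $\tilde X\in\T$. The $A$-linearity of $\sigma$ says that the action $(A,d)\ot\tilde X\to\tilde X$ is a morphism in $\Z(\C)$. Its mate is an isomorphism $(A,d)\cong\tilde X\ot\tilde X^*$.

\smallskip
\emph{Step 1: two expressions for $u$.} Put $p=R_\cP(X)$ and $q=R_\Q(X)$, with right actions $\rho_p$ and $\rho_q$. The morphism $c_{X,Y}$ is $L_\cP$-linear, and hence so is $r_Y=c_{X,Y}^{-1}u_Y$. The mate $\phi(Y)\to{}^*X\ot X\ot Y$ of $r_Y$ therefore factors through $L_\cP^!\ot Y$, which is $q\ot Y$ by Lemma~\ref{actions}. The same argument applies to the $L_\Q$-linear morphism $\bc_{X,Y}$. Thus
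\begin{equation}\label{two}
u_Y=c_{X,Y}(\rho_q\ot1)(1\ot f_Y)=\bc_{X,Y}(\rho_p\ot1)(1\ot\bar f_Y)
\end{equation}
for some $f_Y:\phi(Y)\to q\ot Y$ and $\bar f_Y:\phi(Y)\to p\ot Y$.

\smallskip
\emph{Step 2: $\phi$ is braided.} By \eqref{tensor}, we must show that
\[
(c_{Y,Z}\ot1)(1\ot u_Z)(u_Y\ot1)=(1\ot u_Y)(u_Z\ot1)(1\ot c_{\phi(Y),\phi(Z)}).
\]
Substitute the second expression in \eqref{two} for $u_Y$ and the first for $u_Z$. On the right, move $\bar f_Y\ot f_Z$ through the braiding and expand $c_{p\ot Y,q\ot Z}$ by the hexagon axioms. Then use the naturality relations
\begin{align*}
(1\ot\rho_q)(\bc_{X,Y}\ot1)&=\bc_{X,Y}(\rho_q\ot1)(1\ot c_{Y,q}),\\
(1\ot\rho_p)(c_{X,Z}\ot1)(1\ot c_{p,Z})&=c_{X,Z}(\rho_p\ot1).
\end{align*}
Both sides take the form $\beta\,(\kappa\ot1_{Y\ot Z})(1_{X\ot p}\ot c_{Y,q}\ot1_Z)(1_X\ot\bar f_Y\ot f_Z)$, with
\begin{align*}
\kappa&=\rho_q(\rho_p\ot1),&\beta&=c_{Y\ot X,Z}(\bc_{X,Y}\ot1)&&\text{on the left},\\
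\kappa&=\rho_p(\rho_q\ot1)(1\ot c_{p,q}),&\beta&=(1\ot\bc_{X,Y})c_{X\ot Y,Z}&&\text{on the right}.
\end{align*}
The two values of $\kappa$ agree by \eqref{rightright}, and those of $\beta$ agree by naturality.

\smallskip
\emph{Step 3: $\phi\cong\id_\C$ as a right $\C_0$-module functor.} Each $\C_g$ is an invertible $\C_0$-bimodule category. Hence its right $\C_0$-module endofunctors are given by left multiplication by objects of $\C_0$ \cite[Proposition 4.2, Theorem 6.1]{ENO}. So we may identify $\phi|_{\C_g}$ with the module functor $j\ot-$ for some $j\in\C_0$, necessarily invertible.

Let $Y\in\C_g$ be simple. For $V\in\cP$ we have $u_V=c_{X,V}$, so \eqref{tensor} gives $r_{Y\ot V}=r_Y\ot1$. By naturality, $r_Y$ commutes with all right actions of objects of $\cP$ on $Y$. Its mate
\[
j\to({}^*X\ot X)\ot(Y\ot Y^*)
\]
therefore lands in $R_\cP(Y)^!=L_\Q(Y)$ in the second factor. By Step~1 it lands in $R_\Q(X)$ in the first factor. Since this mate is non-zero, $j\in\Q$. Exchanging $(\cP,c)$ with $(\Q,\bc)$ gives $j\in\cP$. So $j$ is $\be$ or the odd line $\delta$. By Step~2 we have $\tau(j\ot Y)=\tau(Y)$, and \eqref{fermion} excludes $\delta$.

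\smallskip
\emph{Step 4: the tensor structure.} We may now assume that $\phi=\id_\C$ as a functor and that $J_{Y,V}=1$ for $V\in\C_0$. Since $\phi$ is braided, $J_{V,Y}=1$ as well. The associativity condition for $J$ gives
\[
J_{V\ot Y,Z}=1\ot J_{Y,Z},\qquad J_{Y\ot V,Z}=J_{Y,V\ot Z},\qquad J_{Y,Z\ot V}=J_{Y,Z}\ot1 .
\]
So on $\C_g\times\C_h$ it is an automorphism of the bimodule equivalence $\C_g\bt_{\C_0}\C_h\to\C_{g+h}$ of \cite[Theorem 6.1]{ENO}. Such an automorphism is a scalar. These scalars form a normalized $2$-cocycle on $\Gamma$, which is symmetric because $\phi$ is braided. As $k^\times$ is divisible, it is the coboundary of a normalized cochain. This cochain provides $\eta$.
\end{proof}

For $\chi\in\widehat\Gamma$ let $\be^\chi\in\T$ be the unit object with the half-braiding given by $\chi(g)$ on $\C_g$.

\begin{corollary}\label{W}
The simple objects of $\T$ are the $\tilde X\ot\be^\chi$ with $X\in\cO(\C)$ and $\chi\in\widehat\Gamma$. The category $\T$ is faithfully graded by an abelian group $W=\T/\T_0$. The map $\chi\mapsto\deg\be^\chi$ and the forgetful functor give an exact sequence
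\begin{equation}\label{sequence}
0\to\widehat\Gamma\to W\to\Gamma\to0 .
\end{equation}
\end{corollary}

\begin{proof}
The listed objects are simple and pairwise non-isomorphic. The squares of their dimensions sum to $|\Gamma|\FPdim(\C)=\FPdim(\C)^2/\FPdim(\C_0)$. This equals $\FPdim(\T)$, by \eqref{cent} applied to $\Z(\C)$. So the list is complete, Lemma~\ref{grading} applies, and $|W|=|\Gamma|^2$. The map $W\to\Gamma$ is surjective. The map $\widehat\Gamma\to W$ is injective because $\T_0\to\C_0$ is an equivalence. Their composite is zero, so exactness follows by counting.
\end{proof}

\subsection{Classification of braidings}

We keep the notation of Section~\ref{ext} for one more construction. Let $Z\in\Z(\C)$ be a simple object centralizing $\T_0$. Its double braiding with the component $\T_w$ is a scalar $\xi_Z(w)$, and $Z\mapsto\xi_Z$ grades the centralizer of $\T_0$ by $\widehat W$ \cite[Proposition 2.4]{N}. If $X\in\Q'$, then $X^c$ lies in $\T$ and $X^{\bc}$ centralizes $\T_0$. If $X\in\cP'$, the same holds with $c$ and $\bc$ exchanged. We obtain two subgroups of $W\times\widehat W$:
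\[
\Lambda_\cP=\{(\deg X^c,\ \xi_{X^{\bc}})\mid X\in\cO(\Q')\},\qquad
\Lambda_\Q=\{(\deg X^{\bc},\ \xi_{X^c})\mid X\in\cO(\cP')\}.
\]

Now let $(\cP,\Q)$ be an arbitrary splitting pair. Define $\Gamma$, $W$, $\Lambda_\cP$ and $\Lambda_\Q$ using the reduced pair $(\cP_H,\Q_H)$ in $\C_H$. The action of $H$ on $\Z(\C_H)$ preserves $\T_0$ and $\T$, so \eqref{sequence} is an extension of $H$-modules. By a \emph{section} we mean a homomorphism of $H$-modules $s:\Gamma\to W$ that splits \eqref{sequence}. Let $s(\Gamma)^\perp\subset\widehat W$ be the annihilator of its image. We call $s$ \emph{transversal} if $s(\Gamma)\times s(\Gamma)^\perp$ meets each of $\Lambda_\cP$ and $\Lambda_\Q$ trivially.

\begin{theorem}\label{main}
Let $\C$ be a fusion category with an arbitrary braiding $c$.
\begin{enumerate}
\item[(i)] Let $(\cP,\Q)$ be a splitting pair. The braidings $b$ with $\cP\subset\Eq(b,c)$ and $\Q\subset\Eq(b,\bc)$ are in bijection with the sections of \eqref{sequence}. They exist if and only if the class of $W$ in $\Ext^1_{\mathbb Z[H]}(\Gamma,\widehat\Gamma)$ vanishes. In that case they form a torsor over the group of $H$-invariant bicharacters of $\Gamma$.
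\item[(ii)] The set of all braidings on $\C$ is in bijection with the set of triples $(\cP,\Q,s)$, where $(\cP,\Q)$ is a splitting pair and $s$ is a transversal section. The triple of a braiding $b$ has $\cP=\Eq(b,c)$ and $\Q=\Eq(b,\bc)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose first that the pair is reduced. The conditions on $b_{V,-}$, for $V$ in $\cP$ or $\Q$, say that $\T_0\subset\C^b$. The conditions on $b_{-,V}$ say that $\C^b\subset\T$. The fusion subcategories between $\T_0$ and $\T$ are the $\bigoplus_{w\in S}\T_w$ for subgroups $S\subset W$. By Corollary~\ref{W}, simple objects of $\T$ remain simple in $\C$, and a simple $X\in\C_g$ has exactly one lift to $\T_w$ for each $w$ over $g$. Hence the forgetful functor is an equivalence on $\bigoplus_{w\in S}\T_w$ if and only if $S\to\Gamma$ is bijective. This gives the bijection, with
\[
\C^b=\bigoplus_{g\in\Gamma}\T_{s(g)} .
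\]
In general, apply this to $\C_H$. The bijection commutes with the action of $H$, so invariant braidings correspond to equivariant splittings, and Lemma~\ref{descent} applies. Finally, two sections differ by an arbitrary element of $\Hom_H(\Gamma,\widehat\Gamma)$.

(ii) Let $b$ correspond to $s$ as in (i). By Theorem~\ref{structure}, it suffices to show that the inclusions $\cP\subset\Eq(b,c)$ and $\Q\subset\Eq(b,\bc)$ are both equalities exactly when $s$ is transversal. By Lemma~\ref{descent} we may assume that the pair is reduced.

We have $\Eq(b,c)\subset\Eq(b,\bc)'\subset\Q'$. Let $X\in\cO(\Q')$ and let $\ell(X)=(\deg X^c,\xi_{X^{\bc}})\in\Lambda_\cP$. By \eqref{double}, $X\in\Eq(b,c)$ if and only if $X^c\in\C^b$ and $X^{\bc}$ centralizes $\C^b$. That is,
\[
X\in\Eq(b,c)\iff\ell(X)\in s(\Gamma)\times s(\Gamma)^\perp .
\]
If $X\in\cP$, then $\ell(X)$ is trivial. Conversely, suppose that $\ell(X)$ is trivial. Then $X^c\subset p^c\ot q^{\bc}$ for some simple $p\in\cP$ and $q\in\Q$. It follows that $q^{\bc}\subset(p^*\ot X)^c$, so $q\in\Q\cap\C'\subset\cP$ and $X\in\cP$. Therefore $\Eq(b,c)=\cP$ if and only if $\Lambda_\cP$ meets $s(\Gamma)\times s(\Gamma)^\perp$ trivially. The argument for $\Q$ is symmetric.
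\end{proof}

\begin{remark}
One does not need to know the center to apply the theorem. Let $X,Y$ be simple objects of $\C_H$ and let $\lambda$ be the action of $A=X\ot X^*$ on $X$. By the proof of Proposition~\ref{lift}, the linear equation
\[
\sigma(\lambda\ot1)=(1\ot\lambda)(d_{A,Y}\ot1)(1\ot\sigma),\qquad\sigma:X\ot Y\to Y\ot X,
\]
has a one-dimensional space of solutions. Here $d$ is $c$ on the factor $L_\cP$ of $A$ and $\bc$ on the factor $L_\Q$. The elements of $W$ over $\deg X$ are the $|\Gamma|$ ways of normalizing these solutions so that they are multiplicative in $Y$. A section chooses one normalization in each degree, and the chosen solutions are the components of the braiding.
\end{remark}

\subsection{Consequences and examples}

Nikshych showed that if one braiding is non-degenerate, then the symmetric center of any other is pointed \cite[Corollary 4.5]{N}. This is the case $G_1=1$ of the following statement.

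\begin{corollary}
Let $\Rep(G_1,z_1)$ and $\Rep(G_2,z_2)$ be the symmetric centers of two braidings on the same fusion category. Then there are abelian normal subgroups $N_i\subset G_i$ with $G_1/N_1\cong G_2/N_2$.
\end{corollary}

\begin{proof}
Call the braidings $c$ and $b$, and let $(\cP,\Q)$ be the splitting pair of $b$. The symmetric category $\cP\cap\Q$ consists of the objects on which $b,\bar b,c,\bc$ all agree. So it lies in both symmetric centers and is unchanged when $b$ and $c$ are exchanged. Hence $H\cong G_i/N_i$ for normal subgroups $N_i$. As a fusion category, $(\C_H)'\cong\Rep(N_1)$. If $X$ is a simple object of this category, then $L_{\cP_H}(X)=L_{\Q_H}(X)=\be$ by (S1) and \eqref{fermion}. By (S2), $X$ is invertible. So $N_1$ is abelian, and by symmetry so is $N_2$.
\end{proof}

\begin{corollary}
Let a braided fusion category $\C$ be generated by a non-invertible simple object $X$. Suppose that $X\ot X^*$ has length at most $3$, and that $\be$ is its only simple summand in $\C'$. Then $\C$ has exactly $2|U(\C)|$ braidings, namely the gaugings of $c$ and of $\bc$.
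\end{corollary}

\begin{proof}
For any braiding $b$, Proposition~\ref{factor} gives $X\ot X^*\cong L_\cP\ot L_\Q$. By the bound on the length, one of the factors is $\be$. If $L_\Q=\be$, then $c_{Y,X}^{-1}b_{Y,X}$ is a scalar for every simple $Y$, by Lemma~\ref{support}. Since $X$ generates $\C$, Lemma~\ref{gauging} shows that $b$ is a gauging of $c$. Likewise, if $L_\cP=\be$ then $b$ is a gauging of $\bc$. The two families are disjoint because $X\ot X^*\notin\C'$. Each has $|U(\C)|$ members because $U(\C)$ is cyclic.
\end{proof}

For categories of type $\mathfrak{sl}_N$, where $U(\C)=\mathbb Z/N$, the count $2N$ was obtained in \cite{FRM} in the non-degenerate case and in \cite[Theorem 2.4.2]{CGY} in general.

\begin{example}
Let $\C=\Rep(G)$ with its usual symmetry. Condition (S1) says that $\cP=\Q=\Rep(G/N)$ for a normal subgroup $N$. Then $\C_H=\Rep(N)$, and (S2) says that $N$ is abelian. We have $\Gamma=\widehat N$ and $W=\widehat N\times N$. Sections are $G$-invariant bicharacters of $\widehat N$, and transversality means that the left and right kernels intersect trivially. This recovers Davydov's classification \cite{Da}.
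\end{example}

\begin{example}\label{ising}
Let $\mathcal I$ be a braided Ising category with simple objects $\be,\psi,x$. Thus $x\ot x\cong\be\oplus\psi$, $c_{\psi,\psi}=-1$, and the double braiding of $\psi$ with $x$ is $-1$. Let $\K\subset\mathcal I\bt\mathcal I$ be generated by $X=x\bt x$. Its other simple objects are $\be$, $\psi_1=\psi\bt\be$, $\psi_2=\be\bt\psi$ and $e=\psi\bt\psi$, and $e$ generates a Tannakian subcategory of $\K'$.

Reversing the braiding on the second copy of $\mathcal I$ gives a braiding on $\K$ with splitting pair $(\langle\psi_1\rangle,\langle\psi_2\rangle)$. It is not a gauging of $c$ or of $\bc$, since $\psi_1$ and $\psi_2$ have trivial universal degree. On the other hand, $\K$ has rank $5$, so it is not a non-trivial Deligne product. Thus a degenerate category can have a partial reversal that comes from no factorization. Compare the braidings on categories of type $SO(4)$ in \cite{CE}.
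\end{example}

\begin{example}\label{obstruction}
The extension \eqref{sequence} need not split, even when $H=1$. Let $t$ be a faithful character of $\mathbb Z/4$. With $\K$ as above, let $\C$ be the de-equivariantization of $\K\bt\Rep(\mathbb Z/4)$ by $\langle e\bt t^2\rangle$. It is generated by $\K$ and an invertible object $t$ with $t^2\cong e$. Its simple objects are $X$, $X\ot t$ and eight invertible ones. The pair $(\langle\psi_1\rangle,\langle\psi_2\rangle)$ is still a reduced splitting pair, and $\Gamma=U(\C)=(\mathbb Z/2)^2$.

For any braiding $b$, the half-braidings $b_{t,-}$ and $c_{t,-}$ differ by a character of $U(\C)$. The square of this character is trivial, so $b_{e,-}=c_{e,-}$. But a braiding as in Theorem~\ref{main}(i) would satisfy $b_{\psi_1,X}=c_{\psi_1,X}$ and $b_{\psi_2,X}=-c_{\psi_2,X}$, and hence $b_{e,X}=-c_{e,X}$. So there is no section.
\end{example}

\section{Braidings on non-degenerate finite tensor categories}\label{nondeg}

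In this section $\C$ is a finite tensor category, not necessarily semisimple, with a non-degenerate braiding $c$. Let $\mathbb F=\int^{X\in\C}X^*\ot X$. By Shimizu's theorem \cite[Theorem 1.1]{Sh}, the functor
\begin{equation}\label{factorizable}
\C\bt\C^\rev\to\Z(\C),\qquad X\bt Y\mapsto X^c\ot Y^{\bc},
\end{equation}
is an equivalence, and the map $\Omega:\Hom(\be,\mathbb F)\to\Hom(\mathbb F,\be)=\End(\id_\C)$ induced by the double braiding is bijective.

\subsection{Generation by simple objects}

\begin{lemma}\label{simples}
The category $\C$ is generated by its simple objects.
\end{lemma}

\begin{proof}
Let $\D$ be the tensor subcategory they generate. By \eqref{cent} it suffices to prove that $\D'=\Vect$. Since $\Ext^1(\be,\be)=0$ \cite[Theorem 4.4.1]{EGNO}, we need only show that $\be$ is the only simple object of $\D'$.

The simple objects of $\D'$ are those of the symmetric category $\D\cap\D'$. By \cite{De} this is a category of representations of a finite supergroup, so tensor products of its simple objects are semisimple; see \cite[Section 9.11]{EGNO}. These objects therefore span a symmetric fusion subcategory $\E$. For $V\in\E$ let $\chi_V:\be\to V^*\ot V\to\mathbb F$ be induced by $c_{V,V^*}\mathrm{coev}_V$. Then $z_V=\Omega(\chi_V)$ is the partial trace over $V$ of the double braiding, and $V\mapsto z_V$ is an algebra homomorphism $K_0(\E)\ot k\to\End(\id_\C)$.

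Since $V$ centralizes the simple objects, $z_V-\dim(V)$ vanishes on them and so is nilpotent. But $K_0(\E)\ot k$ is a product of copies of $k$, so its image has no non-zero nilpotents. Hence $z_V=\dim(V)$, and $\chi_V=\dim(V)\chi_\be$. The coend $\bigoplus_{V\in\cO(\E)}V^*\ot V$ of $\E$ embeds in $\mathbb F$ (see \cite[Section 5]{Sh}), so the $\chi_V$ with $V\in\cO(\E)$ are linearly independent. Thus $\E=\Vect$.
\end{proof}

In particular, $U(\C)$ and gaugings are defined as in Section~\ref{prelim}.

\subsection{The number of braidings}

Call a finite tensor category other than $\Vect$ \emph{indecomposable} if it is not a Deligne product of two tensor categories different from $\Vect$. Choose a factorization of tensor categories
\[
\C=\K_1\bt\dots\bt\K_r
\]
into indecomposable factors. One exists because each factor has dimension at least $2$. The factors need not be non-degenerate, and need not centralize each other. Number them so that $\K_1,\dots,\K_n$ are those containing a non-invertible simple object.

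For $I\subset\{1,\dots,n\}$ let $\K_-$ be the product of the $\K_i$ with $i\in I$, and let $\K_+$ be the product of all other factors. By \eqref{factorizable}, the forgetful functor maps $\K_+^c\vee\K_-^{\bc}\cong\K_+\bt\K_-$ equivalently onto $\C$. Let $c^I$ be the resulting braiding.

\begin{theorem}\label{count}
Every braiding on $\C$ is a gauging of $c^I$ for exactly one $I\subset\{1,\dots,n\}$. Hence $\C$ has exactly $2^n\,|U(\C)\ot_{\mathbb Z}U(\C)|$ braidings.
\end{theorem}

\begin{proof}
Let $b$ be a braiding and let $\K$ be one of the factors. By Lemma~\ref{simples}, $\K$ is generated by its simple objects. Let $\J$ be the span of the invertible objects in the product of the other factors.

For $X\in\cO(\K)$ the object $X^b$ is simple. By \eqref{factorizable} it has the form $Y^c\ot Z^{\bc}$ with $Y,Z$ simple and $Y\ot Z\cong X$. The components of $Y$ and $Z$ outside $\K$ must be mutually inverse. So
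\[
X^b\cong(\alpha_X\ot j_X)^c\ot(\beta_X\ot j_X^*)^{\bc},\qquad X\cong\alpha_X\ot\beta_X,
\]
with $\alpha_X,\beta_X\in\cO(\K)$ and $j_X\in\cO(\J)$. Let $\E,\F,\cP,\Q\subset\K$ be generated by the objects $\alpha_X$, $\beta_X$, $\alpha_X\ot\alpha_X^*$ and $\beta_X\ot\beta_X^*$, respectively.

The object $(\alpha_X\ot\alpha_X^*)^c$ is a subobject of $(X\ot X^*)^b$. Hence $V^b=V^c$ for all $V\in\cP$. Similarly $V^b=V^{\bc}$ for all $V\in\Q$. In particular $\cP\cap\Q\subset\C'=\Vect$. Lemma~\ref{grading} provides groups
\[
A_1=\E/\cP,\qquad A_2=\F/\Q,\qquad\Gamma=\K/(\cP\vee\Q),
\]
and homomorphisms $\pi_i:A_i\to\Gamma$ induced by the inclusions.

The category $(\E\bt\J)^c\vee(\F\bt\J)^{\bc}$ is graded by $A_1\times A_2$, with both copies of $\J$ in degree zero. It contains $\K^b$, and the induced grading of $\K$ is trivial on $\cP\vee\Q$. So there are homomorphisms $s_i:\Gamma\to A_i$ with $s_1(\deg X)=\deg\alpha_X$ and $s_2(\deg X)=\deg\beta_X$. They satisfy
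\[
\pi_1s_1+\pi_2s_2=\id_\Gamma .
\]
By Fitting's lemma, $\Gamma=\Gamma_1\oplus\Gamma_2$, where $\pi_1s_1$ restricts to an automorphism of $\Gamma_1$ and to a nilpotent endomorphism of $\Gamma_2$. Then $\pi_2s_2$ restricts to an automorphism of $\Gamma_2$. Thus $\pi_i$ maps $s_i(\Gamma_i)$ isomorphically onto $\Gamma_i$. Put
\[
\D_1=\bigoplus_{a\in s_1(\Gamma_1)}\E_a,\qquad\D_2=\bigoplus_{a\in s_2(\Gamma_2)}\F_a .
\]
An object of $\D_1\cap\D_2$ has degree zero in $\Gamma$, and so lies in $\cP\cap\Q=\Vect$. The subcategory $\D_1\vee\D_2$ contains the trivial component of $\K$ and meets every component, so it equals $\K$. By \eqref{join}, the tensor product functor $\D_1\bt\D_2\to\K$ is a tensor equivalence. Since $\K$ is indecomposable, $\cP=\Vect$ or $\Q=\Vect$.

If $\Q=\Vect$, then every $\beta_X$ is invertible. In this case $X^b$ is the product of $X^c$ with an object of $\Z(\C)$ lying over $\be$. So $b_{X,Y}$ is proportional to $c_{X,Y}$ for all $X\in\cO(\K)$ and $Y\in\cO(\C)$. If $\cP=\Vect$, the same holds with $\bc$. If all simple objects of $\K$ are invertible, both conclusions hold, since $X\ot Y$ is then simple. Every simple object of $\C$ is a product of simple objects of the factors. So, for some $I$, the braidings $b$ and $c^I$ are proportional on all pairs of simple objects. By Lemma~\ref{gauging}, $b$ is a gauging of $c^I$.

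Finally, suppose that $c^{I_1}$ is a gauging of $c^{I_2}$ and that $i$ lies in exactly one of $I_1,I_2$. For $X\in\cO(\K_i)$ the object $V=X\ot X^*$ has trivial universal degree. Hence $V^c=V^{\bc}$, so $V\in\C'=\Vect$ and $X$ is invertible. This contradicts $i\le n$.
\end{proof}

\begin{corollary}
A finite-dimensional factorizable Hopf algebra has only finitely many quasitriangular structures. In particular, this holds for the Drinfeld double of any finite-dimensional Hopf algebra.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(i)] For fusion categories without non-trivial invertible objects, the count $2^n$ is in \cite[Section 4.2]{N}. The quasitriangular structures on the double of a finite group were described by Keilberg \cite{K}. Fitting's lemma was applied to tensor factorizations of Hopf algebras by Keilberg and Schauenburg \cite{KS}.
\item[(ii)] Non-degeneracy cannot be dropped from Theorem~\ref{count}. For fusion categories this is shown by Example~\ref{ising}. Without semisimplicity even finiteness fails, since bosonizations of exterior algebras carry continuous families of $R$-matrices; see, for instance, \cite{FGS}.
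\end{enumerate}
\end{remark}

\end{document}
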